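\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\veps}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand{\proofofclaim}{\renewcommand{\qedsymbol}{$\blacksquare$}}

\title{Stability for Joints and a Colorful Joints Theorem}
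\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
What do $m$ lines in three-dimensional space look like if they form almost as many joints as possible? We prove a sharp stability theorem over $\RR$ and $\CC$. If the number of joints is at least $(1-\veps)\frac{\sqrt2}{3}m^{3/2}$, then all but $O(\sqrt\veps)m$ of the lines are pairwise intersections of at most $(1+O(\veps))\sqrt{2m}$ planes. The order $\sqrt\veps$ is best possible. The obstruction comes from quadric surfaces, and once these are allowed alongside the planes, the error drops to $O(\veps)m$.

We also show that the colorful Kruskal--Katona bound of Chao, Sankar and Yu holds for arbitrary $r$-colored lines up to a factor $1+O(r^{-2})$.
\end{abstract}

\section{Introduction}

A \emph{joint} of a set of lines in $\RR^3$ or $\CC^3$ is a point lying on three of the lines that are not coplanar. Chazelle et al.\ \cite{CEG} asked how many joints $m$ lines can form, and observed that $n$ planes in general position give $\binom n2$ lines with $\binom n3$ joints. Guth and Katz \cite{GK10} proved the upper bound $O(m^{3/2})$, and Yu and Zhao \cite{YZ} obtained the asymptotically sharp bound $\frac{\sqrt2}{3}m^{3/2}$. Chao and Yu \cite{CYtight} then showed that $\binom n2$ lines form at most $\binom n3$ joints, with equality only for the construction above.

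These results suggest that extremal problems on joints are, at heart, problems on graphs. Any graph on a set of planes in general position gives a \emph{generically induced} configuration, whose lines are the edges and whose joints are the triangles. For such configurations the joints problem is a case of the Kruskal--Katona theorem. To pass from graphs back to arbitrary lines, however, one needs to understand configurations that are only close to optimal. Chao and Yu point out that their structural theorem gives no stability, and they regard this as a limitation of their method \cite[Section 1.1]{CYtight}.

Our main result is a stability theorem with the optimal rate. All implied constants in this paper are absolute. We work over $\CC$, which covers the real case.

\begin{theorem}\label{thm:planes}
Let $\cL$ be a set of $m$ lines in $\CC^3$ forming at least $(1-\veps)\frac{\sqrt2}{3}m^{3/2}$ joints. Then there is a family $\cP$ of at most $(1+O(\veps))\sqrt{2m}$ planes such that
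\begin{enumerate}
\item all but $O(\sqrt\veps)m$ lines of $\cL$ are intersections of two planes of $\cP$, and
\item all but $O(\sqrt\veps)m^{3/2}$ joints lie on exactly three planes of $\cP$, whose pairwise intersections belong to $\cL$.
\end{enumerate}
\end{theorem}

The order $\sqrt\veps$ in the first item cannot be improved, even for real lines (Proposition~\ref{prop:example}). The reason is that a smooth quadric can do the work of two planes. The next theorem shows that this is the only obstruction to a linear error term.

\begin{theorem}\label{thm:quadrics}
In the setting of Theorem~\ref{thm:planes}, there is a family of planes and smooth quadrics of total degree at most $(1+O(\veps))\sqrt{2m}$, including $O(\sqrt{\veps m})$ quadrics, such that all but $O(\veps)m$ lines of $\cL$ lie on at least two members of the family.
\end{theorem}

\subsection{Colorful joints}
Suppose that each line receives one of $r$ colors. A \emph{multijoint} is a joint formed by three lines of different colors. In a generically induced configuration, multijoints are rainbow triangles. Extending the three-color theorem of Chao and Yu \cite{CYkk}, Chao, Sankar and Yu proved the following.

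\begin{theorem}[\cite{CSY}]\label{thm:CSY}
For $r\ge3$, an $r$-edge-colored simple graph with $m$ edges has at most $C_rm^{3/2}$ rainbow triangles, where $C_r=\frac{\sqrt2}{3}\sqrt{1-2/r}$. If there is an affine plane of order $r-1$, then equality holds for infinitely many $m$.
\end{theorem}

They ask whether this bound holds for arbitrary lines, and expect a proof to be hard \cite[Section 1.4]{CSY}. For large $r$, we know of no earlier bound for arbitrary lines that improves on the uncolored one. We prove their bound up to a second-order term.

\begin{theorem}\label{thm:color}
There is an absolute constant $r_0$ such that, for all $r\ge r_0$ and all $m$, any $m$ lines in $\CC^3$ colored with $r$ colors form at most
\[\Big(1-\frac1r+\frac2{r^2}\Big)\frac{\sqrt2}{3}m^{3/2}\]
multijoints.
\end{theorem}

The right side is $(1+O(r^{-2}))C_rm^{3/2}$. Applying Theorem~\ref{thm:CSY} with a prime $q\le r-1$ close to $r$ gives a lower bound for every $r$. Hence the optimal constant in the $r$-color multijoints problem is $\frac{\sqrt2}3\big(1-\frac{1+o(1)}r\big)$. We do not decide whether the factor $1+O(r^{-2})$ can be removed; see Section~\ref{sec:remarks}.

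\subsection{Comparison with previous work}
For graphs, stability in the Kruskal--Katona theorem was proved by Keevash \cite{Kee}, and a colorful version appears in \cite{CSY}. There the vertices are given in advance. In our setting the planes have to be found, and this is the main difficulty.

We first construct a polynomial vanishing to high order at most joints. Imposing box-shaped vanishing conditions is an idea of Yu and Zhao \cite{YZ}, who built on work of Zhang \cite{Zha}; we choose the conditions greedily. We then extract a reduced surface of degree about $\sqrt{2m}$ with a triple point at most joints. This step intersects the polynomial with its derivatives, as in Faltings' product theorem \cite{Fal} and in \cite{EKL}.

Next we show that this surface consists mostly of planes and quadrics. We use a variant of the classical flecnode argument, which Guth and Katz \cite{GK15} brought to incidence geometry (see also \cite{Kol}). The usual degree bound is too weak here, and we gain by using the singularities of the surface at the joints. Large numbers of quadrics are then excluded by the classical relation of apolarity.

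Finally, a counting argument turns this qualitative statement into the three theorems above. The colors enter through a counting analogue of \cite[Claim 4.4]{CSY}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects the results that we quote. We construct the surface in Section~\ref{sec:surface} and find the planes in Section~\ref{sec:planes}. Theorems~\ref{thm:planes}, \ref{thm:quadrics} and~\ref{thm:color} are proved in Section~\ref{sec:sharp}. Section~\ref{sec:example} shows that Theorem~\ref{thm:planes} is sharp, and Section~\ref{sec:remarks} contains open problems.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\cL$ is a set of $m$ lines, $\cJ$ is a set of joints of $\cL$, and
\[x=\sqrt{2m},\qquad\text{so that}\qquad \tfrac{\sqrt2}{3}m^{3/2}=\tfrac16x^3.\]
For each $p\in\cJ$ we fix three non-coplanar lines $\ell_{p,1},\ell_{p,2},\ell_{p,3}\in\cL$ through $p$, called its \emph{chosen lines}. When working at $p$, we use affine coordinates $t_1,t_2,t_3$ in which $\ell_{p,i}$ is the $t_i$-axis.

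\subsection{Incidence bounds}

\begin{theorem}[Chao--Yu \cite{CYtight}]\label{thm:joints}
If $m=\binom y2$ with $y\ge 3$ real, then $|\cJ|\le\binom y3$. In particular, $|\cJ|\le(1-1/x)x^3/6$ for all $m\ge1$.
\end{theorem}

The next statement is the geometric Shearer inequality of \cite{CYhyp} for a monochromatic triangle with all edge weights $1/2$. Here $\HH$ denotes Shannon entropy.

\begin{theorem}[Chao--Yu \cite{CYhyp}]\label{thm:shearer}
Pick $p\in\cJ$ uniformly at random, and let $\boldsymbol\ell$ be uniform among the chosen lines of $p$. Then $\log_2|\cJ|\le\frac32\HH(\boldsymbol\ell)+\log_2\frac{\sqrt2}{3}$.
\end{theorem}

\begin{theorem}[Guth--Katz \cite{GK15}; over $\CC$, Koll\'ar \cite{Kol}]\label{thm:GK}
If no plane and no irreducible quadric contains more than $B$ of $b$ given lines in $\CC^3$, then $O(b^{3/2}+Bb)$ points lie on two or more of the lines.
\end{theorem}

\subsection{B\'ezout's inequality and quadrics}
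For a nonzero polynomial $f$, let $\ord_pf$ be its order of vanishing at the point $p$. Its \emph{leading form} at $p$ is its homogeneous part of that degree. For a line $\ell$, let $\ord_\ell f$ be the least order of a partial derivative of $f$ that does not vanish identically on $\ell$. Thus $\ord_\ell f\le\ord_pf$ for $p\in\ell$.

If $p$ is an isolated common zero of $f_1,f_2,f_3$, their intersection multiplicity at $p$ is the dimension of $\CC[[t_1,t_2,t_3]]/(f_1,f_2,f_3)$. It is additive in each $f_i$ under multiplication of power series, and it is at least $\prod_i\ord_pf_i$. \emph{B\'ezout's inequality} says that the sum of these multiplicities over all isolated common zeros is at most $\prod_i\deg f_i$. Likewise, two curves in $\PP^3$ of degrees $d,d'$ have at most $dd'$ isolated common points. See \cite[Chapter 12]{Ful}.

We identify lines, planes and quadrics with their closures in $\PP^3$. An irreducible quadric is either smooth or a cone, and the lines of a cone meet only at its vertex. The lines on a smooth quadric form two rulings, and two of them meet if and only if they belong to different rulings. Another smooth quadric contains at most two lines of each ruling. A plane contains at most one.

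\section{A surface with many triple points}\label{sec:surface}

In this section and the next, we consider a sequence of configurations with
\begin{equation}\label{eq:near}
|\cJ|=(1-o(1))x^3/6.
\end{equation}
Then $x\to\infty$ by Theorem~\ref{thm:joints}. \emph{Almost all} joints means all but $o(x^3)$, and the $o(1)$ terms in statements about almost all joints are uniform.

In the standard construction, the union of the planes has degree about $x$, is triple at the joints, and is double along the lines. We show that such a surface always exists.

\begin{proposition}\label{prop:g}
There is a squarefree polynomial $g$ of degree at most $(1+o(1))x$ such that almost all $p\in\cJ$ satisfy $\ord_pg=3$ and $\ord_{\ell_{p,i}}g\ge2$ for $i=1,2,3$.
\end{proposition}

\subsection{A polynomial with high multiplicities}
For a nonzero polynomial $f$, put $\beta_{p,i}(f)=\ord_pf-\ord_{\ell_{p,i}}f\ge0$. Every monomial $t^a$ in the expansion of $f$ at $p$ satisfies $|a|-a_i\ge\ord_{\ell_{p,i}}f$, where $|a|=a_1+a_2+a_3$. Hence
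\begin{equation}\label{eq:box}
a_i\le\beta_{p,i}(f)\quad\text{for every monomial $t^a$ in the leading form of $f$ at $p$.}
\end{equation}
Given a line $\ell$, take a derivative of $f$ of order $\ord_\ell f$ that does not vanish on $\ell$. Counting its zeros on $\ell$ gives
\begin{equation}\label{eq:line}
\sum_{p\in\cJ\cap\ell}(\ord_pf-\ord_\ell f)\le\deg f.
\end{equation}
Set $N=m$ and $s=mN/(3|\cJ|)$. By \eqref{eq:near},
\[s\to\infty,\qquad N=(1-o(1))xs,\qquad N^3/6=(1-o(1))|\cJ|s^3.\]
If $\deg f\le N$, then summing \eqref{eq:line} over $\cL$ gives
\begin{equation}\label{eq:avg}
\sum_{p\in\cJ}\sum_{i=1}^3\beta_{p,i}(f)\le mN=3s|\cJ|.
\end{equation}

\begin{lemma}\label{lem:greedy}
There is a nonzero polynomial $f$ of degree at most $N$ with $\ord_pf\ge(3-o(1))s$ for almost all $p\in\cJ$.
\end{lemma}
\begin{proof}
Start with the space $V$ of all polynomials of degree at most $N$, and repeat the following step while $V\ne0$. Take a generic $f\in V$, so that its order at each joint and along each line is the minimum over $V$. By \eqref{eq:avg}, there is a joint $p$ for which the numbers $\beta_i=\beta_{p,i}(f)$ have sum at most $3s$. Put $k=\ord_pf$, and replace $V$ by the proper subspace of polynomials of order greater than $k$ at $p$.

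By \eqref{eq:box}, we have $k\le3s$, and the dimension drops by at most the number of lattice points in the polygon
\[K_\beta=\{a\in[0,\beta_1]\times[0,\beta_2]\times[0,\beta_3]: |a|=k\}.\]
Measure areas after projecting to the first two coordinates, and let $A(k)$ be the area of $K_{(s,s,s)}$. The three cyclic permutations of $K_\beta$ have equal areas, and their Minkowski average is contained in $K_{(s,s,s)}$. By the Brunn--Minkowski inequality, $K_\beta$ has area at most $A(k)$. So the dimension drops by at most $A(k)+O(s)$.

Now let $f$ be the polynomial from the last step. Each pair $(p,k)$ is used at most once, and only if $k\le\min(\ord_pf,3s)$. Let $v(u)$ be the volume of $\{a\in[0,1]^3:|a|\le u\}$. Adding up the drops in dimension gives
\[\frac{N^3}{6}\le s^3\sum_{p\in\cJ}v(\ord_pf/s)+O(|\cJ|s^2).\]
Thus the average of $v(\ord_pf/s)$ is $1-o(1)$. The function $v$ is nondecreasing and at most $1$, and $v(u)<1$ for $u<3$. The lemma follows.
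\end{proof}

We fix this $f$ for the rest of the section.

\begin{lemma}\label{lem:balanced}
Almost all $p\in\cJ$ satisfy $\ord_pf=(3+o(1))s$ and $\beta_{p,i}(f)\le(1+o(1))s$ for $i=1,2,3$.
\end{lemma}
\begin{proof}
By \eqref{eq:box} and \eqref{eq:avg}, the average of $\ord_pf$ is at most $3s$. Together with Lemma~\ref{lem:greedy}, this shows that $\ord_pf=(3+o(1))s$ for almost all $p$. Call these joints typical.

Theorem~\ref{thm:shearer} gives $\HH(\boldsymbol\ell)\ge\log_2m-o(1)$. By Pinsker's inequality, $\boldsymbol\ell$ is within $o(1)$ of the uniform distribution on $\cL$ in total variation. Since $3|\cJ|/m=(1-o(1))x$, for almost all $p$ each chosen line of $p$ contains at least $(1-o(1))x$ typical joints. For such a line $\ell$, inequality \eqref{eq:line} gives $\ord_\ell f\ge(2-o(1))s$, and the bound on $\beta_{p,i}(f)$ follows.
\end{proof}

\subsection{Extracting a reduced surface}

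\begin{proof}[Proof of Proposition~\ref{prop:g}]
By Lemma~\ref{lem:balanced}, there are a positive $\eta=o(1)$ and a set $\cJ_1\subseteq\cJ$ of size at least $(1-\eta)x^3/6$ such that
\[|\ord_pf-3s|\le\eta s,\qquad \beta_{p,i}(f)\le(1+\eta)s\qquad\text{for all }p\in\cJ_1.\]
We may also assume that $N\le(1+\eta)xs$. Write $f=\prod_hh^{c_h}$ as a product of powers of distinct irreducible factors.

\begin{claim}\label{claim:local}
Let $p\in\cJ_1$. If $h(p)=0$, then $c_h\le(1+\eta)s$. If $\Gamma$ is an irreducible curve through $p$, then some derivative of $f$ of order at most $2(1+\eta)s$ does not vanish identically on $\Gamma$.
\end{claim}
\begin{proof}\proofofclaim
By \eqref{eq:box}, the leading form $F$ of $f$ at $p$ has degree at most $(1+\eta)s$ in each variable. It is divisible by the $c_h$-th power of the leading form of $h$, which proves the first assertion.

For the second, take a nonzero vector in the tangent cone of $\Gamma$ at $p$, say with nonzero first coordinate. Choose a monomial $t^a$ of $F$ with $a_2+a_3$ maximal. The leading form of $\partial_2^{a_2}\partial_3^{a_3}f$ is a nonzero multiple of $t_1^{a_1}$. It does not vanish at the vector, so this derivative does not vanish identically on $\Gamma$.
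\end{proof}

Fix a factor $h$. Let $f_1$ be a derivative of $f$ of order $c_h$ that is not divisible by $h$, and let $f_2$ be a generic linear combination of the derivatives of $f$ of order at most $2(1+\eta)s$. By Claim~\ref{claim:local}, $f_2$ vanishes on no component of the curve $\{h=f_1=0\}$ that meets $\cJ_1$. So every $p\in\cJ_1$ with $h(p)=0$ is an isolated common zero of $h,f_1,f_2$, and B\'ezout's inequality gives
\[\sum_{p\in\cJ_1}\ord_ph\cdot\big((3-\eta)s-c_h\big)\cdot(1-3\eta)s\le N^2\deg h.\]
Multiplying by $c_h$ and summing over $h$, we get
\[\sum_{p\in\cJ_1}\sum_hc_h\ord_ph\cdot\big((3-\eta)s-c_h\big)\le\frac{N^3}{(1-3\eta)s}\le(6+O(\eta))s^2|\cJ_1|.\]
We have $\sum_hc_h\ord_ph\ge(3-\eta)s$ for each $p\in\cJ_1$. Subtracting $(2-2\eta)s$ times this inequality for every $p$ leaves
\begin{equation}\label{eq:light}
\sum_{p\in\cJ_1}\sum_hc_h\ord_ph\cdot\big((1+\eta)s-c_h\big)=O(\eta)s^2|\cJ_1|.
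\end{equation}
All terms on the left are nonnegative by Claim~\ref{claim:local}.

Call $h$ \emph{heavy} if $c_h\ge(1-\sqrt\eta)s$. Write $f=f'f''$, where $f'$ collects the powers of the heavy factors, and let $g$ be the product of the heavy factors. Then $\deg g\le N/((1-\sqrt\eta)s)\le(1+o(1))x$.

By \eqref{eq:light}, the average of $\ord_pf''$ over $\cJ_1$ is $O(\sqrt\eta)s$, so $\ord_pf''\le s/2$ for almost all $p$. For such $p\in\cJ_1$,
\[(2.5-\eta)s\le\ord_pf'\le(3+\eta)s\qquad\text{and}\qquad\ord_{\ell_{p,i}}f'\ge(1.5-2\eta)s.\]
Every heavy factor vanishing at $p$ has $c_h=(1+o(1))s$. Therefore $\ord_pg=3$ and $\ord_{\ell_{p,i}}g\ge2$.
\end{proof}

\section{Finding the planes}\label{sec:planes}

We keep the assumption \eqref{eq:near} and prove stability without a rate.

\begin{proposition}\label{prop:qual}
There is a family of $(1+o(1))x$ planes such that $(1-o(1))m$ lines of $\cL$ lie on at least two of them.
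\end{proposition}

Let $g$ be given by Proposition~\ref{prop:g}, let $n=\deg g$, and let $\cJ_2$ be the set of joints satisfying the conclusion of that proposition.

\subsection{Branches}

\begin{lemma}\label{lem:nc}
At each $p\in\cJ_2$ there are formal coordinates $\tau_1,\tau_2,\tau_3$ such that $g=\tau_1\tau_2\tau_3$ and $\ell_{p,i}$ is the $\tau_i$-axis for each $i$.
\end{lemma}
\begin{proof}
In any formal coordinates with the chosen lines as axes, every monomial of $g$ has degree at least $2$ in each pair of variables. So it is divisible by $\tau_1\tau_2\tau_3$ or by some $\tau_j^2\tau_k^2$. In particular, after scaling, $g=t_1t_2t_3$ modulo terms of degree at least $4$.

Suppose that $g=\tau_1\tau_2\tau_3$ modulo terms of degree at least $d\ge4$. By the above, the part of degree $d$ can be written as $M_1\tau_2\tau_3+\tau_1M_2\tau_3+\tau_1\tau_2M_3$, where $M_i$ is a form of degree $d-2$ in the ideal $(\tau_i,\tau_j\tau_k)$ for $\{i,j,k\}=\{1,2,3\}$. The coordinates $\tau_i+M_i$ have the same axes, and their product agrees with $g$ modulo terms of degree at least $d+1$. Iterating proves the lemma.
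\end{proof}

We call the formal surfaces $\{\tau_i=0\}$ the \emph{branches} at $p$. Each of them contains two chosen lines of $p$. Each irreducible factor $h$ of $g$ is, at $p$, a unit times the product of some of the $\tau_i$. We say that the corresponding branches belong to $h$. Let $w(h)$ be the total number of branches belonging to $h$ over all $p\in\cJ_2$. Then
\begin{equation}\label{eq:w}
\sum_hw(h)=3|\cJ_2|=(1-o(1))x^3/2.
\end{equation}

\begin{lemma}\label{lem:branch}
Let $\Psi$ be a polynomial not divisible by $h$, whose restriction to each branch of $h$ vanishes to order at least $k\ge1$. Then $k\,w(h)\le n\deg h\deg\Psi$.
\end{lemma}
\begin{proof}
The leading form of $g$ at $p\in\cJ_2$ is a multiple of $t_1t_2t_3$, so $p$ is an isolated common zero of the second derivatives of $g$. A generic linear combination $g_2$ of these derivatives therefore vanishes on no component of $\{h=\Psi=0\}$ that meets $\cJ_2$. Thus every $p\in\cJ_2$ with $h(p)=0$ is an isolated common zero of $h,\Psi,g_2$. By additivity, each branch of $h$ at $p$ contributes at least $k$ to the intersection multiplicity. Now apply B\'ezout's inequality.
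\end{proof}

Choose generic affine coordinates $(y_1,y_2,z)$, so that the $z$-direction is tangent to no branch. On the branch $\tau_3=0$ we have $g_z=\tau_1\tau_2\,\partial_z\tau_3$. Hence $g_z$ vanishes to order exactly $2$ on every branch, and Lemma~\ref{lem:branch} gives $w(h)\le\frac12n^2\deg h$.

Call $h$ \emph{rich} if $w(h)>\frac{15}{31}n^2\deg h$. Comparing with \eqref{eq:w}, we see that $n=(1+o(1))x$ and that the factors that are not rich have total degree $o(n)$. These factors have $o(n^3)$ branches in total.

\subsection{Rich factors are planes or quadrics}

\begin{lemma}\label{lem:rich}
If $h$ is rich, then $S=\{h=0\}$ is a plane or a smooth quadric.
\end{lemma}
\begin{proof}
Each branch is the graph $z=\zeta(y_1,y_2)$ of a formal power series. Near a general point, $S$ is the graph of a holomorphic function, which we also denote by $\zeta$. In both cases implicit differentiation gives $\partial^\alpha\zeta=P_\alpha/g_z^{2|\alpha|-1}$ for $|\alpha|\ge1$, where $P_\alpha$ is a polynomial of degree at most $(2|\alpha|-1)n$ that depends only on $g$ and $\alpha$. In particular, all second and third derivatives of $\zeta$ are of the form $P/g_z^5$ with $\deg P\le5n$.

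\begin{claim}\label{claim:jets}
Let $\Phi$ be a form of degree $k\in\{1,2,3\}$ in the second and third derivatives of $\zeta$. If $\Phi$ vanishes at the base point of every branch of $h$, then it vanishes identically on $S$.
\end{claim}
\begin{proof}\proofofclaim
Write $\Phi=\Psi/g_z^{5k}$ with $\deg\Psi\le5kn$. On each branch of $h$, the polynomial $\Psi$ vanishes to order at least $10k+1$. If $h$ did not divide $\Psi$, Lemma~\ref{lem:branch} would give $w(h)\le\frac{5k}{10k+1}n^2\deg h\le\frac{15}{31}n^2\deg h$, a contradiction.
\end{proof}

Let $\II(u)$ and $\III(u)$ be the second and third derivatives of $\zeta$ in the direction $u=(u_1,u_2)$, viewed as binary forms. Each branch contains two lines. So at its base point, $\II$ and $\III$ have two distinct common roots.

Suppose first that $\det\II$ vanishes identically on $S$. Then it vanishes on every branch of $h$. A degenerate binary quadratic form with two distinct roots is zero, so $\II=0$ at all base points. By Claim~\ref{claim:jets}, $\II$ vanishes identically on $S$, and $S$ is a plane.

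Now suppose that $\II$ is nondegenerate at a general point of $S$. At every base point, either $\II=0$ or $\II$ divides $\III$. In both cases the cubic forms $u_1\II$, $u_2\II$, $\III$ are linearly dependent. Applying Claim~\ref{claim:jets} to the $3\times3$ minors of their coefficient matrix, we find that $\II$ divides $\III$ near a general point of $S$.

Let $\xi$ be a nonvanishing local holomorphic vector field in the $y$-plane with $\II(\xi)=0$. Then $\III(\xi)=0$ as well. Differentiating $\II(\xi)=0$ along $\xi$ gives $\II(\xi,\nabla_\xi\xi)=0$ for the associated bilinear form. As this form is nondegenerate, $\nabla_\xi\xi$ is parallel to $\xi$. So the integral curves of $\xi$ are straight, and $\zeta$ is affine along them.

The two roots of $\II$ thus give two transversal foliations of an open piece of $S$ by lines. Take three nearby lines of the first foliation and a quadric containing them. Every nearby line of the second foliation meets this quadric in three points, and so lies on it. Hence $S$ is a quadric. It is not a cone, since $\II$ is nondegenerate.
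\end{proof}

\subsection{There are few quadrics}

Almost all joints lie in $\cJ_2$ and have all three branches on rich factors. Call these joints \emph{regular}. By Lemma~\ref{lem:rich}, a regular joint lies on exactly three rich surfaces. They meet transversally there, and each two of them share one of the chosen lines. Three rich surfaces of degrees $d_1,d_2,d_3$ have at most $d_1d_2d_3$ regular joints in common. Call the triple \emph{complete} if equality holds.

\begin{lemma}\label{lem:apolar}
Let $Q_1,Q_2,Q_3$ be a complete triple of quadrics, and let $B_i$ be a symmetric $4\times4$ matrix defining $Q_i$. Then $\tr(B_1^{-1}B_2)=0$.
\end{lemma}
\begin{proof}
Each of the eight joints lies on a line of $Q_1\cap Q_2$ that is transversal to $Q_3$. There are at most four such lines, and each meets $Q_3$ in at most two points. So there are exactly four, and each meets $Q_3$ in exactly two points, both of which are among the eight joints. Two of these lines, say $e$ and $e'$, are skew. Write $e\cap Q_3=\{p_1,p_2\}$ and $e'\cap Q_3=\{q_1,q_2\}$.

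The chosen line at $p_i$ that lies in $Q_1\cap Q_3$ meets $e$. It therefore meets $e'$ too, necessarily at $q_1$ or $q_2$. The two lines obtained for $i=1,2$ belong to the same ruling of $Q_1$, so we may assume that they are $p_1q_1$ and $p_2q_2$. The same argument applies to $Q_2$. As the chosen lines at a joint are distinct, $Q_2$ contains $p_1q_2$ and $p_2q_1$.

Take representatives of $p_1,p_2,q_1,q_2$ as a basis of $\CC^4$. The nonzero entries of $B_1$ are in the positions $\{p_1,q_2\}$ and $\{p_2,q_1\}$, and the same is true of $B_1^{-1}$. The nonzero entries of $B_2$ are in the positions $\{p_1,q_1\}$ and $\{p_2,q_2\}$. Hence $\tr(B_1^{-1}B_2)=0$, and this trace does not depend on the basis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:qual}]
There are $(1-o(1))n^3/6$ regular joints, while the sum of $d_1d_2d_3$ over all triples of rich surfaces is at most $n^3/6$. So only $o(n^3)$ triples are incomplete.

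Suppose that, along a subsequence, the number of rich quadrics is at least a positive constant times $n$. A random choice then gives eleven quadrics all of whose triples are complete. Their matrices satisfy $\tr(B_i^{-1}B_j)=0$ for $i\ne j$ by Lemma~\ref{lem:apolar}, whereas $\tr(B_i^{-1}B_i)=4$. So they are linearly independent. This is impossible, since symmetric $4\times4$ matrices form a space of dimension $10$.

Thus there are $o(n)$ rich quadrics, and they contain $o(n^3)$ regular joints. Almost all joints are therefore formed by lines lying on two rich planes. By Theorem~\ref{thm:joints}, there are $(1-o(1))m$ such lines.
\end{proof}

\section{Sharp stability and colors}\label{sec:sharp}

All three main theorems follow from one inequality.

\begin{proposition}\label{prop:main}
There is an absolute constant $\veps_0>0$ with the following property. Let $r\ge1/\veps_0$, and let $\cL$ be a set of $m$ lines, colored with $r$ colors, that form $J\ge(1-\veps_0)x^3/6$ multijoints. Then there is a family $\cS$ of planes and smooth quadrics satisfying the following. Let $X$ be its total degree, let $\kappa X$ be the total degree of its quadrics, let $b$ be the number of lines of $\cL$ lying on fewer than two members of $\cS$, and define $\nu$ by $2(m-b)=(1-\nu)X^2$. Then $\kappa^2/2\le\nu\le1/50$ and
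\begin{equation}\label{eq:main}
J\le\frac{x^3}{6}-\frac{X^3}{6}\Big(\frac\nu4+\frac{1-\kappa}{r}\Big)-\frac{xb}{1000}.
\end{equation}
\end{proposition}

\subsection{Deducing the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
Let $r\ge\max(1/\veps_0,500)$. We may assume that $J\ge(1-\veps_0)x^3/6$, since otherwise there is nothing to prove. In Proposition~\ref{prop:main} we have
\[\frac\nu4-\frac\kappa r\ge\frac{\kappa^2}8-\frac\kappa r\ge-\frac2{r^2}\qquad\text{and}\qquad X^3\ge x^3(1-b/m)^{3/2}\ge x^3-3xb.\]
Hence \eqref{eq:main} gives
\[J\le\frac{x^3}6\Big(1-\frac1r+\frac2{r^2}\Big)+\frac{xb}{2r}-\frac{xb}{1000}\le\frac{x^3}6\Big(1-\frac1r+\frac2{r^2}\Big).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:planes} and~\ref{thm:quadrics}]
We may assume that $\veps$ is smaller than a suitable absolute constant, as otherwise the empty family works. Give all lines different colors, and apply Proposition~\ref{prop:main} with $r$ large. Then $\nu X^3/24+xb/1000\le\veps x^3/6$. This gives in turn
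\[b=O(\veps)m,\qquad\nu=O(\veps),\qquad\kappa=O(\sqrt\veps),\qquad X\le(1+O(\veps))x,\]
which proves Theorem~\ref{thm:quadrics}.

Let $\cP$ be the set of planes in $\cS$, and call a line of $\cL$ planar if it lies on two of them. Each quadric shares at most $2X$ lines with the other members of $\cS$. So the number $b'$ of non-planar lines is at most $b+\kappa X^2=O(\sqrt\veps)m$. This proves the first item of Theorem~\ref{thm:planes}.

There are $O(b'^{3/2})$ joints with three non-planar chosen lines. If a joint has both a planar and a non-planar chosen line, then the latter meets a plane of $\cP$ transversally there. This accounts for at most $b'X$ joints. Of the remaining joints, let $J_3$ lie on exactly three planes of $\cP$ and $J_4$ on more than three. A joint of the second kind is the unique common point of at least three different triples of planes. Thus
\[J_3+3J_4\le X^3/6\qquad\text{and}\qquad J_3+J_4\ge(1-O(\sqrt\veps))x^3/6.\]
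Hence $J_4=O(\sqrt\veps)x^3$, and the second item follows.
\end{proof}

\subsection{Choosing the surfaces}

We turn to the proof of Proposition~\ref{prop:main}. It suffices to consider a sequence of configurations with $r\to\infty$ and $J=(1-o(1))x^3/6$, and to prove the conclusion for all late enough terms. Let $\cJ$ be the set of multijoints, and let the three chosen lines at each of them have different colors.

Start with the planes from Proposition~\ref{prop:qual}. \emph{Assign} each line that lies on two or more of them to one pair of planes containing it. The pairs used form a graph of density $1-o(1)$. Delete $o(x)$ planes so that this graph has minimum degree $(1-o(1))x$, and let $\cS$ consist of the remaining planes. A line whose pair was destroyed is assigned to a new pair if it still lies on two planes of $\cS$, and otherwise becomes unassigned. At this point $o(m)$ lines are unassigned.

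Now repeat the following step for as long as possible. Find a plane or smooth quadric $T\notin\cS$ that contains at least $0.99x\deg T$ lines lying on exactly one member of $\cS$. Assign each such line to the pair formed by that member and $T$, and add $T$ to $\cS$. The surfaces added in this way have total degree $o(x)$. So at the end,
\[X=(1+o(1))x,\qquad\kappa=o(1),\qquad b=o(m).\]
The assigned lines are exactly those lying on at least two members of $\cS$. We call them \emph{good}, and we call the other $b$ lines \emph{bad}.

Let $d(S)$ be the number of lines assigned to pairs containing $S$, and write $d(S)=(1-\nu_S)X\deg S$. Two members $S\ne S'$ share at most $\deg S\deg S'$ lines. From this and the construction,
\begin{equation}\label{eq:nu}
\frac1X\le\nu_S\le0.02\qquad\text{and}\qquad\sum_{S\in\cS}\nu_S\deg S=\nu X.
\end{equation}
In particular, $1/X\le\nu\le0.02$.

\begin{claim}\label{claim:kappa}
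We have $\nu\ge\kappa^2/2$.
\end{claim}
\begin{proof}\proofofclaim
Suppose that two quadrics $Q,Q'\in\cS$ contain the same two skew lines $e,e'$. By \eqref{eq:nu}, all but at most $0.08X$ planes $H\in\cS$ have two lines assigned to $\{H,Q\}$ and two assigned to $\{H,Q'\}$. Fix such a plane. These four lines are distinct, so $H$ contains neither $e$ nor $e'$. One line of $H\cap Q$ lies in the ruling opposite to $e$ and $e'$, and hence passes through the two points $H\cap e$ and $H\cap e'$. The same holds for one line of $H\cap Q'$, which is a contradiction.

Thus two quadrics of $\cS$ share at most two lines. Now $\nu X^2$ is the sum, over all ordered pairs $(S,S')$ including those with $S=S'$, of $\deg S\deg S'$ minus the number of lines assigned to $\{S,S'\}$. Every term is nonnegative, and every pair of quadrics contributes at least $2$. So $\nu X^2\ge2(\kappa X/2)^2$.
\end{proof}

\subsection{Joints on good lines}

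We set aside two kinds of points. A point is \emph{exceptional} if it lies on two different irreducible components of $S\cap S'$ for some distinct $S,S'\in\cS$. One of $S,S'$ must then be a quadric, and each pair gives at most six such points. So the number of exceptional points is $O(\kappa X^2)=o(\nu X^3)$.

A point $p$ is a \emph{gap} if there are a line $\ell\ni p$ assigned to $\{S',S''\}$ and a member $S\ni p$ not containing $\ell$, such that no line through $p$ is assigned to $\{S,S'\}$ or to $\{S,S''\}$.

\begin{claim}\label{claim:gap}
At most $0.02\,\nu X^3$ gaps are not exceptional.
\end{claim}
\begin{proof}\proofofclaim
Fix $S$. For $S'\ne S$, let $\Gamma_{S'}$ be the union of the components of $S\cap S'$ other than the lines assigned to $\{S,S'\}$. These curves have total degree at most $\nu_SX\deg S$. A gap $p$ as in the definition lies in $\Gamma_{S'}\cap\Gamma_{S''}$. If $p$ is not exceptional, then $S'\cap S''$ coincides with $\ell$ near $p$, so $p$ is an isolated point of $\Gamma_{S'}\cap\Gamma_{S''}$. By B\'ezout's inequality and \eqref{eq:nu}, the number of such points is at most
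\[\frac12\sum_S(\nu_SX\deg S)^2\le0.02X^2\sum_S\nu_S\deg S=0.02\,\nu X^3.\qedhere\]
\end{proof}

A \emph{cherry} is an unordered pair of intersecting good lines of different colors whose assigned pairs have a common member. It is located at the point where the two lines meet. Let $Y$ be the number of cherries.

By Cauchy--Schwarz, a plane $S$ is the common member of at most $(1-1/r)d(S)^2/2$ cherries. A quadric $S$ is the common member of at most $d(S)^2/4$ cherries, since only lines from different rulings meet. Using \eqref{eq:nu}, we obtain
\begin{equation}\label{eq:cherry}
Y\le\frac{X^2}2\Big(\sum_{S}(1-\nu_S)^2\deg S-\frac1r\sum_{\text{planes }S}(1-\nu_S)^2\Big)\le\frac{X^3}2\Big(1-1.98\,\nu-\frac{1-\kappa-2\nu}r\Big).
\end{equation}

\begin{claim}\label{claim:cherry}
Let $p\in\cJ$ be neither exceptional nor a gap. If two chosen lines of $p$ are good, then there is a cherry at $p$. If all three are good, then there are at least three cherries at $p$.
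\end{claim}
\begin{proof}\proofofclaim
Let $\ell,\ell'$ be good chosen lines, with colors $i\ne j$. It suffices to show that at $p$ there is either a cherry with colors $i,j$, or four cherries. This is clear if the assigned pairs of $\ell$ and $\ell'$ have a common member.

Otherwise, let these pairs be $\{S_1,S_2\}$ and $\{S_3,S_4\}$. As $p$ is not exceptional, at most one of the four surfaces contains both lines. By symmetry, we may assume that neither $S_3$ nor $S_4$ contains $\ell$. As $p$ is not a gap, for each $k\in\{3,4\}$ there is a line $\lambda_k\ni p$ assigned to $\{S_k,S_1\}$ or $\{S_k,S_2\}$. If some $\lambda_k$ has color $i$ or $j$, then it forms a cherry with colors $i,j$ together with $\ell'$ or $\ell$. If not, then each of $\lambda_3,\lambda_4$ forms a cherry with each of $\ell,\ell'$.
\end{proof}

\subsection{Joints on bad lines}

A \emph{crossing} at $p$ is a pair consisting of a bad line $\ell\ni p$ and a member $S\ni p$ that does not contain $\ell$. There are at most $Xb$ crossings in total.

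Let $\cB$ be the set of lines of $\cL$ lying on exactly one member of $\cS$. Let $D$ be the set of intersection points of two lines of $\cB$ that lie on different members.

\begin{claim}\label{claim:D}
We have $|D|\le(0.495+o(1))xb$.
\end{claim}
\begin{proof}\proofofclaim
We may assume that $b>0$. Put $B=b^{1/4}x^{1/2}$, so that $B=o(x)$ and $b/B=o(x)$. As long as some plane or irreducible quadric $T_i$ contains more than $B$ of the remaining lines of $\cB$, remove all remaining lines on $T_i$ and call their set $\cB_i$. This produces sets $\cB_1,\dots,\cB_k$ with $k\le b/B$, and a final remainder $\cB_{k+1}$.

By Theorem~\ref{thm:GK}, the lines of $\cB_{k+1}$ have $o(xb)$ intersection points. If $i<j$, then a line of $\cB_j$ does not lie on $T_i$, and so meets it at most twice. Hence pairs of lines from different sets give at most $2kb=o(xb)$ points.

It remains to consider pairs within one set $\cB_i$ with $i\le k$. If $T_i\in\cS$, then all these lines lie on the same member, and they contribute nothing. If $T_i$ is a cone, they contribute at most one point, for a total of $k=o(xb)$. In all other cases, $T_i$ was not eligible to be added to $\cS$, so $|\cB_i|<0.99x\deg T_i$. These lines then give at most $|\cB_i|^2/(2\deg T_i)\le0.495x|\cB_i|$ points.
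\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Theorem~\ref{thm:joints}, there are $O(b^{3/2})=o(xb)$ joints with three bad chosen lines. Let $p\in\cJ$ be any other joint that is neither exceptional nor a gap. We show that
\begin{equation}\label{eq:charge}
\#\{\text{cherries at }p\}+\#\{\text{crossings at }p\}+\mathbf 1_{p\in D}\ge3.
\end{equation}
There are three cases.
\begin{itemize}
\item If no chosen line is bad, this is Claim~\ref{claim:cherry}.
\item If exactly one is bad, then there is a cherry at $p$ by Claim~\ref{claim:cherry}. The two good lines are assigned to different pairs because $p$ is not exceptional, so $p$ lies on at least three members. The bad line lies on at most one of them, which gives two crossings.
\item If exactly two are bad, then each gives a crossing with one of the two members to which the good line is assigned. If there is no further crossing, then each bad line lies on one of these two members. They do not lie on the same one, since a smooth surface cannot contain three non-coplanar lines through a point. So $p\in D$.
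\end{itemize}
Sum \eqref{eq:charge} over these joints, and add the joints that we set aside. By Claim~\ref{claim:gap},
\[J\le\frac{Y+Xb+|D|}3+(0.02+o(1))\nu X^3+o(xb).\]
Substituting \eqref{eq:cherry} and Claim~\ref{claim:D}, and using $r\to\infty$, we get
\[J\le\frac{X^3}6\Big(1-(1.86-o(1))\nu-\frac{1-\kappa}r\Big)+(0.4984+o(1))xb.\]
On the other hand, $x^2=(1-\nu)X^2+2b$. By convexity of $u\mapsto u^{3/2}$,
\[\frac{x^3}6\ge\frac{X^3}6(1-\nu)^{3/2}+\frac{b}{2}\sqrt{2(m-b)}\ge\frac{X^3}6(1-1.5\,\nu)+(0.5-o(1))xb.\]
Subtracting the last two displays gives \eqref{eq:main}. The bounds on $\nu$ are Claim~\ref{claim:kappa} and \eqref{eq:nu}.
\end{proof}

\section{A construction with quadrics}\label{sec:example}

Identify $\RR^3$ with the space of monic cubic polynomials in $t$. For $a,c\in\RR$, let $H_a$ be the plane of cubics vanishing at $a$, and let
\[Q_c=\{(t^2-ct+w)(t-u):u,w\in\RR\}.\]
This is a hyperbolic paraboloid. It meets $H_a$ in the two lines
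\[\ell^+_{a,c}=\{(t-a)(t-c+a)(t-u):u\in\RR\},\qquad\ell^-_{a,c}=\{(t-a)(t^2-ct+w):w\in\RR\}.\]
Take disjoint sets $A,A'\subset\RR$ of sizes $n,j$ whose union is algebraically independent. Let $\cL$ consist of the lines $H_a\cap H_{a'}$ and $\ell^\pm_{a,c}$, for distinct $a,a'\in A$ and $c\in A'$. Then $m=\binom n2+2nj$.

The triples of planes give $\binom n3$ joints. In addition, for each $c\in A'$ and each ordered pair of distinct $a,a'\in A$, the point $(t-a)(t-a')(t-c+a)$ lies on $H_a\cap H_{a'}$, on $\ell^+_{a,c}$, and on $\ell^-_{a',c}$. These lines have the directions $(t-a)(t-a')$, $(t-a)(t-c+a)$ and $t-a'$, which are linearly independent. This gives $jn(n-1)$ further joints.

\begin{proposition}\label{prop:example}
Let $0<\delta\le1/100$, let $n$ be sufficiently large, and let $j=\lfloor\delta n\rfloor$. Then $\cL$ has at least $(1-7\delta^2)\frac{\sqrt2}3m^{3/2}$ joints. For every family $\cP$ of at most $1.1\sqrt{2m}$ planes, at least $\delta m$ lines of $\cL$ lie on fewer than two planes of $\cP$.
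\end{proposition}
\begin{proof}
As $n\to\infty$, the number of joints listed above, divided by $x^3/6$, tends to $(1+6\delta)(1+4\delta)^{-3/2}\ge1-6\delta^2$.

Call a plane \emph{new} if it is not $H_a$ for any $a\in A$. Two different lines of the form $H_a\cap H_{a'}$ are either skew or span a plane that is not new. So a new plane contains at most one such line, and it contains at most two lines of each $Q_c$. Each of the $2nj$ lines $\ell^\pm_{a,c}$ lies on only one plane that is not new.

If $\cP$ has at most $n/2$ new planes, then at least $nj\ge\delta m$ of the lines $\ell^\pm_{a,c}$ lie on fewer than two planes of $\cP$. Otherwise, as $|\cP|\le1.13n$, the family has at most $0.63n$ planes that are not new. Then at most $\frac12(0.63n)^2+1.13n(2j+1)<m/2$ lines lie on two planes of $\cP$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The exact colorful constant}
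For graphs, equality in Theorem~\ref{thm:CSY} holds only for balanced blowups of the coloring given by an affine plane \cite[Theorem 1.4]{CSY}. Arbitrary lines can attain the same value in other ways.

Take such a blowup with parts of even size $2j$, and fix one part $U$. In the construction of Section~\ref{sec:example}, let $A$ index the vertices outside $U$. Keep $H_a\cap H_{a'}$ only if $aa'$ is an edge, and give it the color of that edge. Give $\ell^\pm_{a,c}$ the color of the edges from $a$ to $U$. The result has as many lines as the blowup has edges, and at least as many multijoints as the blowup has rainbow triangles. An exact form of Theorem~\ref{thm:color} must therefore allow for quadrics in its equality case.

\begin{question}
If $r$ is sufficiently large, do any $m$ lines in $\CC^3$ colored with $r$ colors form at most $C_rm^{3/2}$ multijoints?
\end{question}

\subsection{Other dimensions and other fields}
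The bound and the structural theorem in \cite{CYtight} hold in every dimension and over every field. Our proof uses characteristic zero, most essentially in Lemma~\ref{lem:rich}, and Lemma~\ref{lem:apolar} is specific to three dimensions.

\begin{question}
Is every near-extremal joints configuration in $\mathbb F^d$ close to one formed by hyperplanes, for every field $\mathbb F$ and every $d\ge3$?
\end{question}

\end{document}
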